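\documentclass{article}
\usepackage{amsmath, amssymb, mathrsfs, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\renewcommand{\O}{\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\adj}{\operatorname{adj}}

\numberwithin{equation}{section}

\title{Completeness of generalized transmission eigenstates by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give a short proof that the generalized interior transmission eigenstates of the Helmholtz and Schr\"odinger equations are complete. The resolvent estimate comes from Green's formula and the energy inequality for the Laplacian. The growth estimate comes from Cramer's rule.

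\section{Introduction}
This paper gives an elementary proof of the completeness theorem of Bl{\aa}sten and P\"aiv\"arinta \cite[Theorem 7.1]{BP} for the interior transmission problem
\begin{align}
(\Delta - \lambda - \mu m) w &= 0 \quad \text{in } \O, \\
(\Delta - \lambda) v &= 0 \quad \text{in } \O, \\
w - v = \partial_\nu (w-v) &= 0 \quad \text{on } \partial\O.
\end{align}
Here $\O \subset \R^n$ is a bounded smooth domain with outer unit normal $\nu$, the function $m$ is smooth and positive on $\overline\O$, and $\lambda = -k^2$. The choice $\mu = \lambda$ gives the Helmholtz equation with contrast $m$. The choice $\mu = -1$ gives the Schr\"odinger equation with potential $m$.

Put $q = 1/m$. The equation for $u = w - v$ is $T(\lambda)u = 0$, where
\begin{equation}
\label{pencil}
T(\lambda) = (\Delta - \lambda - \mu m)\, q\, (\Delta - \lambda) : D \to L^2(\O), \qquad D = H^4(\O) \cap H^2_0(\O).
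\end{equation}
For $\mu = \lambda$ and $\mu = -1$ these are the pencils $T_H$ and $T_S$ of \cite{BP}. The result, Theorem \ref{mainThm} below, is that their generalized eigenstates span a dense subspace of $L^2(\O)$, in every dimension.

The question was raised by Cakoni, Gintides and Haddar \cite{CGH} and answered independently in \cite{BP} and by Robbiano \cite{Robbiano}. The proof in \cite{BP} rests on the theory of parameter-elliptic problems of Agranovich and Vishik \cite{AV}, together with Carleman's inequality for Schatten classes or operator valued Nevanlinna theory. As noted there, one may instead verify parameter-ellipticity and quote a general completeness theorem of Agranovich. Robbiano uses the semiclassical pseudodifferential calculus and Agmon's theory of Hilbert--Schmidt resolvents \cite{Agmon}. Nguyen and Nguyen \cite{NN} and Fornerod and Nguyen \cite{FN} go through half-space problems and the same spectral theory. These last three papers allow more general coefficients than we do. See \cite{CV} for a recent survey.

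The main difficulty is to bound $T(\lambda)^{-1}$ on rays close to the negative axis. Energy methods are known to give discreteness of the spectrum \cite{Sylvester, Kirsch}, but for that one point of invertibility is enough. We show that they reach every ray except the negative axis. The argument is global and treats both equations at once. It needs no symbols, half-space problems, partitions of unity or boundary coordinates, and the rest of the proof needs no Schatten classes or infinite determinants. Apart from first-course complex and functional analysis, we use only the parameter-free facts listed in Section \ref{toolsSect}.

Several ingredients are borrowed. Section \ref{completeSect} is the argument of Keldysh \cite{Keldysh}, arranged as in \cite{BP}. Transmission eigenvalues are studied through a difference of Dirichlet-to-Neumann maps in \cite{LV, Vodev}. Identity \eqref{dnIdentity} is the standard formula for the dependence of such a map on a parameter, see for example \cite{BR}. The use of a vector field extending $\nu$ goes back to Rellich, and H\"ormander applied it to the Dirichlet-to-Neumann map, see \cite{GKLP}. Section \ref{growthSect} is the textbook proof of the analytic Fredholm theorem \cite[Theorem VI.14]{RS} with the constants tracked. What we have not seen elsewhere is the coercivity in Lemma \ref{signLemma} and its use, through Lemma \ref{averageLemma}, to get the resolvent estimate.

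\section{Idea of the proof}
This section is only motivation. Suppose that $g$ is orthogonal to all generalized eigenstates. Then $(T(\lambda)^{-1}f,g)$ is entire for every $f$. It vanishes by the Phragm\'en--Lindel\"of principle, provided that it decays on enough rays and has finite order.

\subsection{Boundedness on rays}
Let $\arg \lambda = \theta$. The symbol $(\abs{\xi}^2 + \lambda)^2$ sweeps an angle $2\abs{\theta}$, so testing $T(\lambda)u$ against $u$ fails when $\abs{\theta} > \pi/2$. We look at the boundary instead. Let $\Lambda_s$ be the Dirichlet-to-Neumann map of $\Delta - \lambda - s\mu m$. We need a lower bound for
\begin{equation}
\Lambda_1 - \Lambda_0 = \int_0^1 \partial_s \Lambda_s \, ds.
\end{equation}
In a half-space with constant $m$ we have $\Lambda_s = (\abs{\xi'}^2 + \lambda + s\mu m)^{1/2}$, and therefore
\begin{equation}
\label{halfInverse}
\partial_s \Lambda_s = \tfrac12 \mu m \Lambda_s^{-1}.
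\end{equation}
Now $\Lambda_s^{-1}$ solves a Neumann problem, and its quadratic form is an energy. For large $\lambda$ these energies lie in one half-plane for all $s$, so they cannot cancel in the integral. In a general domain, \eqref{halfInverse} holds up to a small error. We prove this by computing one boundary integral in two ways.

\subsection{Growth on discs}
On a disc of radius $R$, a Neumann series inverts $T(\lambda)$ up to an operator of rank $O(R^n)$. Cramer's rule handles the remaining matrix, and Jensen's inequality keeps its determinant from being too small on average.

\section{Completeness theorem}
\label{completeSect}
In this section $H$ is a Hilbert space, $D$ is a Banach space embedded continuously and densely in $H$, and $T : \C \to \mathscr{L}(D,H)$ is analytic. We make three assumptions.
\begin{enumerate}
\item $T(\lambda)^{-1}$ is meromorphic $\C \to \mathscr{L}(H,D)$.
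\item For each $\theta \in (-\pi,\pi)$ the operator $T(re^{i\theta})$ is invertible for large $r$, and $\norm{T(re^{i\theta})^{-1}}_{H \to H} \to 0$ as $r \to \infty$.
\item Whenever $f,g \in H$ and $(T(\lambda)^{-1}f,g)$ extends to an entire function, that function has finite order.
\end{enumerate}

\begin{definition}
\label{chainDef}
Write $T(\lambda) = \sum_{j \geq 0} B_j (\lambda - \lambda_0)^j$. Vectors $u_0, \ldots, u_k \in D$ with $u_0 \neq 0$ are \emph{generalized eigenstates} at $\lambda_0$ if
\begin{equation}
\label{chain}
B_j u_0 + B_{j-1} u_1 + \cdots + B_0 u_j = 0, \qquad j = 0, \ldots, k.
\end{equation}
\end{definition}

\begin{remark}
Definition 3.1 of \cite{BP} asks the intermediate vectors to be nonzero too. This gives the same span. Indeed, $u_j' = \sum_{i \leq j} c^i u_{j-i}$ also solve \eqref{chain}, they are all nonzero except for finitely many $c \in \C$, and $u_j = u_j' - c u_{j-1}'$ for $j \geq 1$.
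\end{remark}

\begin{theorem}
\label{denseThm}
Under Assumptions 1--3 the generalized eigenstates of $T$ span a dense subspace of $H$.
\end{theorem}
\begin{proof}
Let $g$ be orthogonal to all of them, let $f \in H$, and put $W(\lambda) = (T(\lambda)^{-1}f,g)$. Near a pole $\lambda_0$ of $T(\lambda)^{-1}f$ write
\begin{equation}
T(\lambda)^{-1} f = \sum_{j \geq 0} u_j (\lambda - \lambda_0)^{j-k-1}, \qquad u_0 \neq 0.
\end{equation}
Applying $T(\lambda)$ gives the constant $f$, and the vanishing of the negative powers is exactly \eqref{chain}. Hence $g \perp u_0, \ldots, u_k$, and $W$ is analytic at $\lambda_0$. So $W$ is entire.

By Assumption 3 we have $W(\lambda) = O(\exp \abs{\lambda}^\beta)$ for some $\beta \geq 1$. Cut the plane into finitely many sectors of opening less than $\pi/\beta$, using rays from the origin other than the negative axis. By Assumption 2, $W$ tends to zero along these rays. The Phragm\'en--Lindel\"of principle \cite[5.61]{Titch} shows that $W$ is bounded in each sector. Thus $W$ is constant, and the constant is zero. Taking $\lambda$ with $T(\lambda)$ invertible and varying $f$, we get $g \perp D$. Therefore $g = 0$.
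\end{proof}

\section{Elliptic regularity and the Sobolev embedding}
\label{toolsSect}
From now on $T$ and $D$ are given by \eqref{pencil}, and $D$ carries the $H^4$ norm. For functions, $\norm{\cdot}$ is the norm of $L^2(\O)$. We use two classical consequences of the Lax--Milgram lemma and regularity up to the boundary \cite[Chapter 2]{LM}. Both are used only qualitatively, with no information on how they depend on a parameter.
\begin{enumerate}
\item[(E1)] Let $p \in C^\infty(\overline\O)$, and suppose that a constant multiple of the form $\int_\O (\abs{\nabla u}^2 + p\abs{u}^2)$ has real part at least $\norm{u}_{H^1}^2$ on $H^1(\O)$. Let $h \in H^{3/2}(\partial\O)$. Then the equation $(\Delta - p)u = 0$ has a unique solution in $H^2(\O)$ with $u|_{\partial\O} = h$, and a unique solution in $H^3(\O)$ with $\partial_\nu u = h$.
\item[(E2)] The operator $\Delta q \Delta : D \to L^2(\O)$ is an isomorphism.
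\end{enumerate}
The difference $T(\lambda) - \Delta q \Delta$ has order two, so it is compact $D \to L^2(\O)$. By (E2), \emph{$T(\lambda)$ is Fredholm of index zero for every $\lambda$}.

\begin{lemma}
\label{approxLemma}
For each integer $M \geq 1$ there is an orthogonal projection $\Pi$ in $L^2(\O)$, of rank at most $(2M+1)^n$, such that $\norm{u - \Pi u} \leq C_\O M^{-2} \norm{u}_{H^2}$ for all $u \in H^2(\O)$.
\end{lemma}
\begin{proof}
Extend $u$ boundedly to an $H^2$ function compactly supported in a fixed open cube containing $\overline\O$. Truncating its Fourier series to the indices with $\max_j \abs{\xi_j} \leq M$ makes an $L^2$ error of at most $C_\O M^{-2}\norm{u}_{H^2}$. Let $\Pi$ project onto the restrictions to $\O$ of such trigonometric polynomials. Then $\Pi u$ is at least as close to $u$ as the truncated series is.
\end{proof}

\section{Invertibility and boundedness on rays}
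\label{raySect}
Fix $\theta \in (-\pi,\pi)$, and let $\lambda = \tau^2 e^{i\theta}$ with $\tau$ large. In this section the positive constants $c$, $C$, the constants in $O(\cdot)$ and the lower bound on $\tau$ depend only on $\O$, $m$ and $\theta$. For $0 \leq s \leq 1$ put
\begin{equation}
p_s = \lambda + s\mu m, \qquad L_s = \Delta - p_s, \qquad \text{so that} \quad T(\lambda) = L_1 q L_0.
\end{equation}
Let $\omega = e^{i\theta/2}$. Then $\Re(\overline\omega p_s)$ equals $\tau^2(1+sm)\cos\frac\theta2$ in the Helmholtz case and $(\tau^2 - sm)\cos\frac\theta2$ in the Schr\"odinger case. In both cases
\begin{equation}
\label{sector}
\Re \omega \geq c, \qquad \Re(\overline\omega p_s) \geq c\tau^2, \qquad \abs{p_s} + \abs{\nabla p_s} \leq C\tau^2.
\end{equation}
In particular (E1) applies to $L_s$. We write $E(u) = (\norm{\nabla u}^2 + \tau^2\norm{u}^2)^{1/2}$.

\begin{lemma}
\label{energyLemma}
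If $r \in H^1_0(\O)$ and $L_s r = F_0 + \operatorname{div} F$ with $F_0, F \in L^2$, then
\begin{equation}
\norm{r} \leq C\big(\tau^{-2}\norm{F_0} + \tau^{-1}\norm{F}\big).
\end{equation}
\end{lemma}
\begin{proof}
Multiply by $\overline{\omega r}$, integrate by parts and take real parts. By \eqref{sector} this gives $cE(r)^2 \leq (\tau^{-1}\norm{F_0} + \norm{F})E(r)$. Finally $\norm{r} \leq \tau^{-1}E(r)$.
\end{proof}

Given $h \in H^{3/2}(\partial\O)$, define $v_s, \tilde v_s \in H^2(\O)$ and the number $J(s,t)$ by
\begin{equation}
L_s v_s = L_s \tilde v_s = 0, \qquad v_s|_{\partial\O} = h, \quad \tilde v_s|_{\partial\O} = \overline h, \qquad J(s,t) = \int_\O m\, v_s \tilde v_t.
\end{equation}
The functions $v_s - v_t$ and $\tilde v_s - \overline{v_s}$ vanish on $\partial\O$, and $L_s$ maps them to $(s-t)\mu m v_t$ and $(p_s - \overline{p_s})\overline{v_s}$. So Lemma \ref{energyLemma} gives $\norm{v_s - v_t} \leq C\abs{s-t}\norm{v_t}$ and $\norm{\tilde v_s - \overline{v_s}} \leq C\norm{v_s}$. The first bound holds for $\tilde v_s$ as well. Hence $J$ is continuous and
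\begin{equation}
\label{comparable}
\norm{v_s} + \norm{\tilde v_s} \leq C\norm{v_t} \qquad \text{for all } s,t \in [0,1].
\end{equation}

\begin{lemma}
\label{averageLemma}
We have $J(1,0) = \int_0^1 J(s,s)\,ds$.
\end{lemma}
\begin{proof}
Green's formula for $v_s$ and $\tilde v_t$ reads
\begin{equation}
(s-t)\mu J(s,t) = \int_{\partial\O} \overline h\, \partial_\nu v_s - \int_{\partial\O} h\, \partial_\nu \tilde v_t.
\end{equation}
Call the first integral $\phi(s)$. The case $s = t$ shows that the second one is $\phi(t)$, so
\begin{equation}
\label{dnIdentity}
\phi(s) - \phi(t) = (s-t)\mu J(s,t).
\end{equation}
It follows that $\phi'(s) = \mu J(s,s)$ and $\phi(1) - \phi(0) = \mu J(1,0)$, where $\mu \neq 0$.
\end{proof}

The next lemma is the rigorous substitute for \eqref{halfInverse}.

\begin{lemma}
\label{signLemma}
For all $s \in [0,1]$ we have $\Re\big(\omega J(s,s)\big) \geq c\norm{v_s}^2$.
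\end{lemma}
\begin{proof}
We drop the index $s$. Fix a real $\sigma \in C^\infty(\overline\O)$ which equals $-m \operatorname{dist}(\cdot,\partial\O)$ near the boundary, and put $b = q\nabla\sigma$. On $\partial\O$ we have $\sigma = 0$, $\partial_\nu\sigma = m$ and $b = \nu$. Let $y \in H^3(\O)$ solve the Neumann problem
\begin{equation}
Ly = 0, \qquad \partial_\nu y = h,
\end{equation}
and write $E = E(y)$.

The function $b\cdot\nabla y - v$ vanishes on $\partial\O$. Differentiating $\Delta y = py$ along $b$ gives
\begin{equation}
L(b\cdot\nabla y - v) = (b\cdot\nabla p)\,y - (\Delta b)\cdot\nabla y + 2\sum_{j=1}^n \partial_j\big((\partial_j b)\cdot\nabla y\big).
\end{equation}
The right-hand side has the form $F_0 + \operatorname{div} F$ with $\norm{F_0} \leq C\tau E$ and $\norm{F} \leq CE$. Lemma \ref{energyLemma} and then \eqref{comparable} give
\begin{equation}
\label{vIsDy}
\norm{b\cdot\nabla y - v} \leq C\tau^{-1}E, \qquad \norm{v} + \norm{\tilde v} \leq CE.
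\end{equation}

We now compute $I = \int_{\partial\O} m y \overline h$ in two ways. First apply Green's formula to $\sigma y$ and $\tilde v$. On the boundary $\sigma y = 0$ and $\partial_\nu(\sigma y) = my$, while in the interior $L(\sigma y) = 2m\, b\cdot\nabla y + y\Delta\sigma$. By \eqref{vIsDy} and $\norm{y} \leq \tau^{-1}E$,
\begin{equation}
I = \int_\O \big(2m\, b\cdot\nabla y + y\Delta\sigma\big)\tilde v = 2J(s,s) + O(\tau^{-1}E^2).
\end{equation}
Second, $\overline h = \partial_\nu \overline y$, so the divergence theorem gives
\begin{equation}
I = \int_\O \operatorname{div}(m y \nabla\overline y) = \int_\O m\big(\abs{\nabla y}^2 + \overline p\abs{y}^2\big) + O(\tau^{-1}E^2).
\end{equation}
Multiply both expressions by $\omega$ and take real parts. By \eqref{sector} and $m \geq c$ we get $2\Re(\omega J(s,s)) \geq (c - C\tau^{-1})E^2$. For large $\tau$ the claim follows, since $\norm{v} \leq CE$.
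\end{proof}

\begin{proposition}
\label{rayProp}
Let $\abs{\theta} < \pi$. For all sufficiently large $\lambda$ with $\arg\lambda = \theta$ the operator $T(\lambda) : D \to L^2(\O)$ is invertible, and
\begin{equation}
\norm{T(\lambda)^{-1}f} \leq C\abs{\lambda}^{-2}\norm{f}, \qquad f \in L^2(\O).
\end{equation}
\end{proposition}
\begin{proof}
Let $u \in D$ and $f = T(\lambda)u$. Then $w = qL_0u \in H^2(\O)$ satisfies $L_1w = f$. Take $h = w|_{\partial\O}$ in the construction above, and put $r = w - v_1$. We have $r \in H^1_0(\O)$ and $L_1r = f$, so $\norm{r} \leq C\tau^{-2}\norm{f}$ by Lemma \ref{energyLemma}.

Since $u$ has zero Cauchy data and $L_0\tilde v_0 = 0$, Green's formula gives
\begin{equation}
0 = \int_\O (L_0u)\,\tilde v_0 = \int_\O m w \tilde v_0 = J(1,0) + \int_\O m r \tilde v_0.
\end{equation}
Together with Lemmas \ref{averageLemma} and \ref{signLemma} and \eqref{comparable}, this yields
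\begin{equation}
c\norm{v_1}^2 \leq \int_0^1 \Re\big(\omega J(s,s)\big)\,ds = \Re\big(\omega J(1,0)\big) \leq C\norm{r}\norm{v_1}.
\end{equation}
Hence $\norm{w} \leq \norm{v_1} + \norm{r} \leq C\tau^{-2}\norm{f}$. Applying Lemma \ref{energyLemma} to $L_0u = mw$, we get $\norm{u} \leq C\tau^{-4}\norm{f}$. In particular $T(\lambda)$ is injective, and it is invertible because its index is zero.
\end{proof}

\section{Growth of order $n+1$}
\label{growthSect}
Use Proposition \ref{rayProp} to fix $\lambda'$ such that $T(\lambda')$ is invertible. The constants in this section do not depend on $R$.

\begin{proposition}
\label{cramerProp}
For every $R \geq 2$ there are a scalar function $d$ and an $\mathscr{L}(L^2(\O),D)$-valued function $G$, both analytic near the disc $\abs{z} \leq R$, such that on this disc
\begin{equation}
T(\lambda'+z)G(z) = d(z)\Id, \qquad d(0) = 1, \qquad \abs{d(z)} + \norm{G(z)} \leq \exp(CR^{n+1}).
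\end{equation}
\end{proposition}
\begin{proof}
The coefficients of $\lambda$ and $\lambda^2$ in $T(\lambda)$ have order at most two. Therefore
\begin{equation}
T(\lambda'+z)T(\lambda')^{-1} = \Id + K(z), \qquad K(z) = zK_1 + z^2K_2,
\end{equation}
where $K_1, K_2 : L^2(\O) \to H^2(\O)$ are bounded. Apply Lemma \ref{approxLemma} with $M$ of the size of a large multiple of $R$. This gives a projection $\Pi$ onto a space $V$ of dimension $N \leq CR^n$ such that $\norm{(\Id-\Pi)K(z)} \leq 1/2$ in $\mathscr{L}(L^2(\O))$ for $\abs{z} \leq R$. Put
\begin{equation}
S = \big(\Id + (\Id-\Pi)K\big)^{-1}, \qquad P = \Pi KS, \qquad A = (\Id+P)|_V.
\end{equation}
These are analytic in $z$, and $(\Id+K)S = \Id+P$. Moreover $\norm{S} \leq 2$, $\norm{P} \leq CR^2$ and $P(0) = 0$. The range of $P$ lies in $V$, so $A$ maps $V$ to itself. Let $\adj A$ be its adjugate, and define
\begin{equation}
\label{Gdef}
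d = \det A, \qquad G = T(\lambda')^{-1}S\big(d\Id - (\adj A)P\big).
\end{equation}
Then $d(0) = 1$, and Cramer's rule $A\adj A = d\Id_V$ gives
\begin{equation}
T(\lambda'+z)G = (\Id+P)\big(d\Id - (\adj A)P\big) = d(\Id+P) - dP = d\Id.
\end{equation}
The singular value decomposition of $A$ shows that $\abs{d} \leq \norm{A}^N$ and $\norm{\adj A} \leq \norm{A}^{N-1}$. Thus $\abs{d} + \norm{G} \leq (CR^2)^{N+1} \leq \exp(CR^{n+1})$.
\end{proof}

\begin{corollary}
\label{growthCor}
The inverse $T(\lambda)^{-1}$ is meromorphic $\C \to \mathscr{L}(L^2(\O),D)$. If $f,g \in L^2(\O)$ and $(T(\lambda)^{-1}f,g)$ is entire, then its order is at most $n+1$.
\end{corollary}
\begin{proof}
Where $d(z) \neq 0$, the operator $T(\lambda'+z)$ is onto and has index zero, so it is invertible with inverse $G(z)/d(z)$. Since $R$ is arbitrary, the first claim follows.

For the second, we may assume $\norm{f}, \norm{g} \leq 1$. Let $W(z) = (T(\lambda'+z)^{-1}f,g)$ and $a = CR^{n+1}$. On the disc $\abs{z} \leq R$ both $d$ and $dW = (Gf,g)$ are bounded by $e^a$, so
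\begin{equation}
\log^+\abs{W} \leq a - \log\abs{d}.
\end{equation}
By Jensen's inequality, the mean of $\log\abs{d}$ over the circle $\abs{z} = R$ is at least $\log\abs{d(0)} = 0$. Hence the mean of $\log^+\abs{W}$ over that circle is at most $a$. This function is nonnegative and subharmonic, and the Poisson kernel is at most $3$ when $\abs{z} \leq R/2$. We conclude that $\log^+\abs{W(z)} \leq 3CR^{n+1}$ for $\abs{z} \leq R/2$.
\end{proof}

\section{The Schr\"odinger and Helmholtz pencils}
Expanding \eqref{pencil} with $\mu = \lambda$ and with $\mu = -1$ gives
\begin{equation}
\begin{split}
T_H(\lambda) &= \Delta q\Delta - \lambda(\Delta q + q\Delta + \Delta) + \lambda^2(1+q), \\
T_S(\lambda) &= \Delta q\Delta + \Delta - \lambda(\Delta q + q\Delta + 1) + \lambda^2 q,
\end{split}
\end{equation}
where the products are compositions of operators.

\begin{theorem}
\label{mainThm}
Let $n \geq 1$, let $\O \subset \R^n$ be a bounded smooth domain, and let $q \in C^\infty(\overline\O)$ be positive on $\overline\O$. Let $T$ be $T_H$ or $T_S$, with domain $H^4(\O) \cap H^2_0(\O)$. Then the generalized eigenstates of $T$ span a dense subspace of $L^2(\O)$.
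\end{theorem}
\begin{proof}
Assumptions 1 and 3 of Section \ref{completeSect} hold by Corollary \ref{growthCor}, and Assumption 2 holds by Proposition \ref{rayProp}. Apply Theorem \ref{denseThm}.
\end{proof}

The hypotheses are those of \cite{BP}. Smoothness of $\partial\O$ is not repeated in the statement of Theorem 7.1 there, but it is assumed in the results of Section 5 on which that theorem rests.

\begin{remark}
The eigenvalues of $T$ form a discrete set by Corollary \ref{growthCor}, and there are infinitely many of them. To see this, note that \eqref{Gdef} gives $T(\lambda'+z)^{-1} = T(\lambda')^{-1}S(\Id - A^{-1}P)$. Only $A^{-1}$ is singular here, and it acts in a finite dimensional space. So the coefficients of each principal part have finite rank. The proof of Theorem \ref{denseThm} shows that their ranges already span a dense subspace of $L^2(\O)$, which is impossible with finitely many poles.
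\end{remark}

We have not considered the other boundary conditions discussed at the end of \cite{BP}. The proof of Proposition \ref{rayProp} uses that both $u$ and $\partial_\nu u$ vanish on $\partial\O$.

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon.
\newblock {\em Lectures on elliptic boundary value problems}.
\newblock Van Nostrand, Princeton, 1965.

\bibitem{AV}
M.~S. Agranovich and M.~I. Vishik.
\newblock Elliptic problems with a parameter and parabolic problems of general type.
\newblock {\em Uspehi Mat. Nauk}, 19(3):53--161, 1964.

\bibitem{BR}
J.~Behrndt and J.~Rohleder.
\newblock An inverse problem of Calder\'on type with partial data.
\newblock {\em Comm. Partial Differential Equations}, 37, 2012. arXiv:1012.4657.

\bibitem{BP}
E.~Bl{\aa}sten and L.~P\"aiv\"arinta.
\newblock Completeness of generalized transmission eigenstates.
\newblock {\em Inverse Problems}, 29:104002, 2013. arXiv:1307.4863.

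\bibitem{CGH}
F.~Cakoni, D.~Gintides, and H.~Haddar.
\newblock The existence of an infinite discrete set of transmission eigenvalues.
\newblock {\em SIAM J. Math. Anal.}, 42(1):237--255, 2010.

\bibitem{CV}
F.~Cakoni and M.~S. Vogelius.
\newblock Transmission eigenvalues and non-scattering.
\newblock arXiv:2602.06250, 2026.

\bibitem{FN}
J.~Fornerod and H.-M. Nguyen.
\newblock The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions without complementing conditions.
\newblock {\em SIAM J. Math. Anal.}, 55, 2023.

\bibitem{GKLP}
A.~Girouard, M.~Karpukhin, M.~Levitin, and I.~Polterovich.
\newblock The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript.
\newblock {\em J. Spectr. Theory}, 12, 2022. arXiv:2102.06594.

\bibitem{Keldysh}
M.~V. Keldysh.
\newblock The completeness of eigenfunctions of certain classes of nonselfadjoint linear operators.
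\newblock {\em Uspehi Mat. Nauk}, 26(4):15--41, 1971.

\bibitem{Kirsch}
A.~Kirsch.
\newblock A note on Sylvester's proof of discreteness of interior transmission eigenvalues.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 354(4):377--382, 2016.

\bibitem{LV}
E.~Lakshtanov and B.~Vainberg.
\newblock Applications of elliptic operator theory to the isotropic interior transmission eigenvalue problem.
\newblock {\em Inverse Problems}, 29:104003, 2013.

\bibitem{LM}
J.-L. Lions and E.~Magenes.
\newblock {\em Non-homogeneous boundary value problems and applications, Vol.~I}.
\newblock Springer, 1972.

\bibitem{NN}
H.-M. Nguyen and Q.-H. Nguyen.
\newblock The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions.
\newblock {\em J. Funct. Anal.}, 281, 2021. arXiv:2008.08540.

\bibitem{RS}
M.~Reed and B.~Simon.
\newblock {\em Methods of modern mathematical physics I: Functional analysis}.
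\newblock Academic Press, revised edition, 1980.

\bibitem{Robbiano}
L.~Robbiano.
\newblock Spectral analysis of the interior transmission eigenvalue problem.
\newblock {\em Inverse Problems}, 29:104001, 2013. arXiv:1302.4851.

\bibitem{Sylvester}
J.~Sylvester.
\newblock Discreteness of transmission eigenvalues via upper triangular compact operators.
\newblock {\em SIAM J. Math. Anal.}, 44(1):341--354, 2012.

\bibitem{Titch}
E.~C. Titchmarsh.
\newblock {\em The theory of functions}.
\newblock Oxford University Press, 2nd edition, 1939.

\bibitem{Vodev}
G.~Vodev.
\newblock Transmission eigenvalue-free regions.
\newblock {\em Comm. Math. Phys.}, 336, 2015. arXiv:1401.1627.

\end{thebibliography}

\end{document}
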